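\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{{\mathbb R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An Elementary Proof of the Separation of Minimal Riesz Energy Points on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $N\ge 2$ points of least Riesz $s$-energy on the unit sphere
$S^d\subset\RR^{d+1}$. Kuijlaars, Saff, and Sun proved that for $d-1\le s<d$ their
mutual distances are at least a constant times $N^{-1/d}$. We give a short proof
that uses no potential theory: we project stereographically from one of the points
and integrate one inequality over a ball. The proof applies to every $s\ge0$ with
$d-2<s<d$.
\end{abstract}

\section{Introduction.}

Fix $d\ge1$ and $s\ge0$, and write $S^d$ for the set of unit vectors in
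$\RR^{d+1}$. For $t>0$ put
$$k(t):=\begin{cases} t^{-s}, & s>0,\\ \log(1/t), & s=0,\end{cases}$$
and let $k(0):=\infty$. A set $\omega_N=\{x_1,\dots,x_N\}$ of $N\ge2$ points of
$S^d$ has Riesz $s$-energy
$$E_s(\omega_N):=\sum_{i\ne j}k(|x_i-x_j|),$$
and it is a {\bf minimal $s$-energy configuration} if no $N$-point subset of $S^d$
has smaller energy. One says that these configurations are {\bf well-separated} if
all of them satisfy
\begin{equation}\label{sep}
\min_{i\ne j}|x_i-x_j|\ge A_{d,s}N^{-1/d}
\end{equation}
with some $A_{d,s}>0$ that does not depend on $N$.

The estimate (\ref{sep}) is due to Dahlberg \cite{dahlberg} for $s=d-1$, to
Rakhmanov, Saff, and Zhou \cite{rsz} for $d=2$, $s=0$, and to Kuijlaars and Saff
\cite{ks} for $s>d$. Kuijlaars, Saff, and Sun \cite{kss} obtained it for
$d-1\le s<d$. They combined a second-order lower bound for the energy, a
hypergeometric formula for the potential of surface measure, and the domination
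principle for $\alpha$-superharmonic functions. Dragnev and Saff \cite{ds} reached
$d-2<s<d$, with explicit constants, by means of balayage and external fields. For
the endpoint $s=d-2$ see Damelin and Maymeskul \cite{dm} and Brauchart, Dragnev, and
Saff \cite{bds}. The shortest earlier argument that we know for the range of
\cite{kss} is that of Hardin, Reznikov, Saff, and Volberg
\cite[Section 5]{hrsv}, which also treats more general sets. It needs neither the
energy bound nor special functions, but it still rests on the domination principle.
Recently Bilyk, Kryvonos, Matzke, and Saff \cite{bkms} adapted the existing
techniques to greedy sequences for $d-2\le s<d$.

Here we prove (\ref{sep}) for $d-2<s<d$, $s\ge 0$, which includes the whole range of
\cite{kss}. No domination principle, maximum principle, or balayage is used, and no
integral has to be evaluated. When one of the points is sent to infinity by
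stereographic projection, its minimality becomes a pointwise inequality between
weighted sums on $\RR^d$. We integrate this inequality over a ball centered at the
origin. A radially decreasing function has a larger integral over such a ball than
over any of its translates, so every other point contributes with the same sign.
Keeping a single contribution gives (\ref{sep}).

Several ingredients are borrowed. The inequality (\ref{min}) and its average
(\ref{mass}) are standard; they appear in \cite[Lemma 7]{kss} and its proof.
Stereographic projection and Kelvin transforms were applied to separation in
\cite{drag,ds}. An integral like the one in Lemma~\ref{tail} is estimated in
\cite[Lemma 5.1]{hrsv}. Averaging over new positions for a point is the method of
\cite{ks} for $s>d$, and of the ``isotropic averaging'' used for Coulomb gases by
Thoma \cite{thoma}; see also \cite[Theorem 5.2]{serfaty}. The step that we have not
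seen elsewhere is the use of Lemma~\ref{ball}, after projection, in place of the
domination principle.

Section 2 fixes notation and recalls the distance formulas for stereographic
projection. Section 3 contains the proof, followed by remarks on the endpoint
$s=d-2$ and on the size of the constant.

\section{Notation and terminology.}

From now on $0\le s<d$, so that $k(|z|)$ is locally integrable with respect to
Lebesgue measure $dz$ on $\RR^d$. With $\mu$ the surface measure on $S^d$,
normalized to have mass one, set
$$\gamma_{d,s}:=\int_{S^d}|x-y|^{-s}\,d\mu(x),\qquad y\in S^d.$$
This number is finite because $s<d$, and by symmetry it is the same for all $y$.
In particular $\gamma_{d,0}=1$.

Let $p:=(0,\dots,0,1)$. Stereographic projection from $p$ parametrizes
$S^d\setminus\{p\}$ by
$$X(z):=p+\frac{2\,(z,-1)}{1+|z|^2},\qquad z\in\RR^d.$$
For $z,a\in\RR^d$ one has the familiar formulas
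\begin{equation}\label{chord}
|X(a)-p|=\frac{2}{\sqrt{1+|a|^2}},\qquad
|X(z)-X(a)|=|X(a)-p|\,\frac{|z-a|}{\sqrt{1+|z|^2}}.
\end{equation}
The first is immediate. The second follows from the identity
$\bigl|\,u/|u|^2-v/|v|^2\bigr|=|u-v|/(|u||v|)$ with $u=(z,-1)$ and $v=(a,-1)$.

Finally, for $R>0$ and $a\in\RR^d$, let
$$D_R(a):=\int_{|z|<R}\bigl[k(|z|)-k(|z-a|)\bigr]\,dz.$$

\section{Main Result and Proofs.}

The first lemma is the simplest case of the bathtub principle
\cite[Theorem 1.14]{ll}; we include the proof.

\begin{lemma}\label{ball}
For all $R>0$ and $a\in\RR^d$ we have $D_R(a)\ge0$. If $|a|=R$, then
$D_R(a)=c_{d,s}R^{d-s}$, where $c_{d,s}>0$ depends only on $d$ and $s$.
\end{lemma}

\begin{proof}
With $B:=\{|z|<R\}$ and $B':=B-a$,
$$D_R(a)=\int_{B\setminus B'}k(|z|)\,dz-\int_{B'\setminus B}k(|z|)\,dz.$$
The two domains have the same volume, which is positive if $a\ne0$. The integrand
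exceeds $k(R)$ on the first and is at most $k(R)$ on the second. Hence
$D_R(a)\ge0$, with strict inequality if $a\ne0$. If $|a|=R$, a dilation and a
rotation give $D_R(a)=R^{d-s}D_1(e)$, where $e$ is a fixed unit vector.
\end{proof}

\begin{lemma}\label{tail}
If $d-2<s<d$, then
$$C_{d,s}:=\int_{\RR^d}\Bigl[k(|z|)-k\bigl(\sqrt{1+|z|^2}\bigr)\Bigr]\,dz<\infty.$$
\end{lemma}

\begin{proof}
The mean value theorem for $u\mapsto k(\sqrt u)$ on $[t^2,t^2+1]$ gives
\begin{equation}\label{mvt}
0<k(t)-k\bigl(\sqrt{1+t^2}\bigr)\le (s+1)\,t^{-s-2},\qquad t>0.
\end{equation}
So the integral converges at infinity because $s+2>d$. It converges at the origin
because $s<d$.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge1$, $s\ge0$, and $d-2<s<d$. Every minimal $s$-energy configuration of
$N\ge2$ points on $S^d$ satisfies
$$\min_{i\ne j}|x_i-x_j|\ge A_{d,s}N^{-1/d},\qquad
A_{d,s}:=\min\Bigl\{1,\Bigl(\frac{c_{d,s}}{\gamma_{d,s}C_{d,s}}\Bigr)^{1/d}\Bigr\}.$$
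\end{theorem}

\begin{proof}
Relabel and rotate the points so that $x_N=p$ and the least distance is
$\delta=|x_1-p|$. We may assume $\delta\le1$. For $j<N$ write $x_j=X(z_j)$ and
$w_j:=|x_j-p|^{-s}$. All sums below run over $1\le j\le N-1$.

Moving $x_N$ cannot lower the energy, so
\begin{equation}\label{min}
\sum_j k(|p-x_j|)\le\sum_j k(|x-x_j|),\qquad x\in S^d.
\end{equation}
For $s>0$, integrating (\ref{min}) with respect to $\mu$ gives
\begin{equation}\label{mass}
W:=\sum_j w_j\le\gamma_{d,s}(N-1).
\end{equation}
For $s=0$ this holds trivially, since every $w_j$ equals $1$.

Now take $x=X(z)$ in (\ref{min}). By (\ref{chord}),
$$|x-x_j|=|p-x_j|\,\frac{|z-z_j|}{\sqrt{1+|z|^2}},$$
so for the power kernel and the logarithmic kernel alike, (\ref{min}) becomes
$$W\,k\bigl(\sqrt{1+|z|^2}\bigr)\le\sum_j w_j\,k(|z-z_j|).$$
Subtracting both sides from $Wk(|z|)$, we find for $z\ne0$ that
\begin{equation}\label{key}
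\sum_j w_j\bigl[k(|z|)-k(|z-z_j|)\bigr]
\le W\Bigl[k(|z|)-k\bigl(\sqrt{1+|z|^2}\bigr)\Bigr].
\end{equation}
Integrate (\ref{key}) over $|z|<R$. The left side gives $\sum_j w_jD_R(z_j)$, whose
terms are nonnegative by Lemma~\ref{ball}. The right side is positive, so its
integral is at most $WC_{d,s}$. Keeping only the term $j=1$ and using (\ref{mass}),
we obtain
\begin{equation}\label{one}
\delta^{-s}D_R(z_1)\le\gamma_{d,s}C_{d,s}(N-1),\qquad R>0.
\end{equation}
Choose $R=|z_1|$. By (\ref{chord}), $R=\sqrt{4-\delta^2}/\delta\ge1/\delta$, so
Lemma~\ref{ball} gives $D_R(z_1)\ge c_{d,s}\delta^{s-d}$. Thus
$c_{d,s}\delta^{-d}\le\gamma_{d,s}C_{d,s}N$, as required.
\end{proof}

We close with three remarks, in which we keep the notation of the proof and the
assumption $\delta\le1$. First, minimality entered only through (\ref{min}). The
same lower bound therefore holds for the distance from any $N-1$ points of $S^d$ to
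a point where their potential is least. For $d-2<s<d$ this recovers the separation
of greedy sequences proved in \cite{bkms}.

Second, the endpoint $s=d-2\ge0$ of \cite{dm,bds} also follows from (\ref{mass}) and
(\ref{key}), whose derivations did not use $s>d-2$. In this case Newton's theorem
says that the mean of $k(|z-a|)$ over the sphere $|z|=R$ is $k(\max\{R,|a|\})$.
Average (\ref{key}) over this sphere with $R=|z_1|/2$. Every term on the left is
again nonnegative, so (\ref{mass}) and (\ref{mvt}) give
$$\delta^{-s}\bigl[k(1)-k(2)\bigr]R^{-s}\le(s+1)\gamma_{d,s}N R^{-s-2}.$$
Since $R\ge1/(2\delta)$ and $s+2=d$, this yields (\ref{sep}).

Third, for $d=2$, $s=1$ the numerical value $0.8709$ is reported in \cite{kss} for
the constant in (\ref{sep}). A slightly larger value can be obtained by hand from
(\ref{one}). Here $\gamma_{2,1}=1$ and $C_{2,1}=2\pi$. For $R<|a|$, polar
coordinates about $a$ and the substitution $t=|a|\sin\theta$ give
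$$\int_{|z|<R}\frac{dz}{|z-a|}
=2\int_{-R}^{R}\sqrt{\frac{R^2-t^2}{|a|^2-t^2}}\,dt\le\frac{4R^2}{|a|}.$$
Hence $D_R(z_1)\ge2\pi R-4R^2/|z_1|$, and the right side equals $\pi^2|z_1|/4$ when
$R=\pi|z_1|/4$. By (\ref{one}),
$$\frac{2}{\delta^2}-\frac12\le\frac{\sqrt{4-\delta^2}}{\delta^2}
=\frac{|z_1|}{\delta}\le\frac{8(N-1)}{\pi},$$
and so
$$\delta\ge\frac{\sqrt\pi}{2\sqrt N}>\frac{0.886}{\sqrt N}.$$
The external field method of \cite{ds,bds} gives the better constant $\sqrt2$ in
this case.

\end{document}
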